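\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,booktabs}
\newcommand{\CC}{\mathbb{C}}\newcommand{\RR}{\mathbb{R}}\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathscr{P}}\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cW}{\mathcal{W}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\St}{\mathrm{St}}\newcommand{\one}{\mathbf{1}}\newcommand{\res}{\mathbf{r}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Jan}{Jan}\DeclareMathOperator{\Cas}{Cas}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
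\newtheorem{corollary}[theorem]{Corollary}

\title{\large Parahoric Restriction for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field. We give a formula for the parahoric restriction of every irreducible smooth representation of $G$ at every parahoric subgroup. It is a finite sum over the exponents of the Jacquet module, counted with the action of the $R$-group. The coefficients are explicit and depend only on a root system. For $\GSp(2n)$ they are computed by removing rim hooks from partitions.
\end{abstract}

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$ of any characteristic. Let $\cP\subseteq G$ be a parahoric subgroup and $\cP^+$ its pro-unipotent radical. The \emph{parahoric restriction} of a smooth complex representation $\rho$ of $G$ is the representation
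\[\res_\cP(\rho)=\rho^{\cP^+}\]
of the finite reductive group $\underline\cP=\cP/\cP^+$.

R\"osner \cite{Ro} computed $\res_\cP(\rho)$ for the non-cuspidal irreducible representations of $\GSp(4,F)$ in characteristic zero. He treats one type at a time, using the character table of $\GSp(4,q)$ and, for some types, endoscopic character identities or paramodular newforms. We prove a single formula for all $G$, $\cP$ and $\rho$, which expresses parahoric restriction through Jacquet's functor.

\subsection{Main result}\label{s:main}

We first define the coefficients. Let $\Sigma$ be a reduced root system in a Euclidean space $V$, with Weyl group $W$, base $\Delta$ and coroots $\alpha^\vee=2\alpha/|\alpha|^2$. Each $W$-orbit of roots may be scaled by an arbitrary positive factor. Let $\gamma$ be an isometry of $V$ preserving $\Delta$.

For a $\gamma$-stable $K\subseteq\Delta$ let $V_K$ be its span, with roots $\Sigma_K$ and Weyl group $W_K$. Let $\cE_K$ be the set of \emph{elliptic} $g\in W_K\gamma$, those without non-zero fixed vectors in $V_K$. Given $g\in\cE_K$, put $v_y=(1-g^{-1})^{-1}y\in V_K$ for $y\in V_K$. Write $J\lessdot K$ if $J\subset K$ and $K\setminus J$ is one $\gamma$-orbit. Then $\varpi_J^K\in V_K$ denotes the $\gamma$-fixed unit vector orthogonal to $J$ and positive on $K\setminus J$. For functions $f$ on $\cE_K$ and $f'$ on $\cE_J$ define functions on $\cE_K$ by
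\begin{align*}
(C_Kf)(g)&=\frac12\sum_{\alpha,\beta\in\Sigma_K^+}\ip{v_\alpha}{\beta}\,f(gs_\alpha s_\beta),&
(U_J^Kf')(g)&=\sum_\alpha|v_\alpha|\,f'(x_\alpha^{-1}gs_\alpha x_\alpha).
\end{align*}
The second sum runs over those $\alpha\in\Sigma_K$ with $v_\alpha=|v_\alpha|\,x_\alpha\varpi_J^K$ for some $x_\alpha\in W_K$, taken of minimal length. By Lemma~\ref{l:ell}, both operators are well defined and $C_K$ is diagonalizable.

For $\lambda\in V^\gamma$ with component $\lambda_K$ in $V_K$, let $\pr^K_\lambda$ be the projector onto the eigenspace of $C_K$ for the eigenvalue $|\lambda_K|^2$, and let
\[\kappa_K(\lambda)=\#\{\alpha\in\Sigma_K\mid\ip\lambda{\alpha^\vee}=1\}-\#\{\alpha\in\Sigma_K\mid\ip\lambda{\alpha^\vee}=0\}.\]
Put $\Phi^\emptyset_\lambda=1$. For $K\neq\emptyset$ put $\Phi_\lambda^K=0$ if $\kappa_K(\lambda)\le0$, and otherwise
\begin{equation}\label{e:Phi}
\Phi_\lambda^K=\frac1{\kappa_K(\lambda)}\sum_{J\lessdot K,\ \ip\lambda{\varpi_J^K}\neq0}\frac{\pr_\lambda^K\,U_J^K\,\Phi_\lambda^J}{2\ip\lambda{\varpi_J^K}}.
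\end{equation}
Every $g\in W\gamma$ has a $W$-conjugate $g'$ in some $\cE_K$. Choose one and put $\Phi_\lambda(g)=\Phi^K_\lambda(g')$.

Now let $\tau$ be an irreducible representation of $\underline\cP$. Its cuspidal support is a cuspidal representation $\sigma$ of $\underline\cQ$ for a parahoric $\cQ\subseteq\cP$. The following standard objects are defined in Section~\ref{s:prel}.
\begin{enumerate}
\item The Howlett--Lehrer label of $\tau$ is a projective character $\chi_\tau$ of a finite group $W_\cP$. This group acts affinely on a Euclidean space $V$, and $\dot w$ is the linear part of $w$.
\item The Jacquet module of $\rho$ belonging to $\sigma$ has \emph{exponents} $t=ue^\lambda$, with $u$ unitary and $\lambda\in V$.
\item Each $u$ has a root system $\Sigma_u\subseteq V$ with Weyl group $W_u$. If $wu=u$, then $w\in W_u\gamma$ for a unique $\gamma=\gamma(w,u)$ preserving $\Sigma_u^+$.
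\item If $\gamma t=t$, the \emph{multiplicity} $m(\gamma,t)$ is the trace of the normalized intertwining operator of $\gamma$ on the $t$-part of the Jacquet module.
\end{enumerate}

\begin{theorem}\label{t:main}
For every smooth representation $\rho$ of $G$ of finite length,
\[\dim\Hom_{\underline\cP}(\tau,\res_\cP(\rho))=\frac1{|W_\cP|}\sum_{w\in W_\cP}\chi_\tau(w^{-1})\,\Theta_\rho(w),\qquad
\Theta_\rho(w)=\sum_{\substack{t=ue^\lambda\\ wu=u,\ \dot\gamma\lambda=\lambda}}m(\gamma,t)\,\Phi_\lambda(\dot w).\]
Here $\gamma=\gamma(w,u)$, and $\Phi_\lambda$ is formed with $(\Sigma_u,\dot\gamma)$.
\end{theorem}

Section~\ref{s:proof} contains the proof. Section~\ref{s:tables} turns \eqref{e:Phi} into a rim hook rule for $\GSp(2n)$.

The input of the theorem is the Jacquet module. Finding it for an arbitrary Langlands quotient is a Kazhdan--Lusztig problem, see \cite{Lu2}, which we do not treat. The traces $m(\gamma,t)$ cannot be replaced by dimensions in general: types VIIIa and VIIIb of $\GSp(4,F)$ have the same Jacquet modules \cite{RS} and different parahoric restrictions \cite{Ro}. In the following case dimensions suffice.

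\begin{corollary}\label{c:iw}
Let $G$ be split with connected centre, for example $\GSp(2n,F)$, and suppose $\tau$ has a non-zero Borel-fixed vector. Let $m(ue^\lambda)$ be the multiplicity of the unramified character $ue^\lambda$ of the maximal torus as an exponent of $\rho$. For $w\in W_\cP$ with translation part $x$,
\[\Theta_\rho(w)=\sum_{ue^\lambda,\ \dot wu=u}u(x)\,m(ue^\lambda)\,\Phi_\lambda(\dot w),\]
where $\Phi_\lambda$ is formed with $(\Sigma_u,1)$.
\end{corollary}
\begin{proof}
The proof of the theorem shows that $\Theta_\rho$ is the character of the module $M^{(0)}$ of Lemma~\ref{l:def}. The cocharacter lattice acts on it with the eigencharacters $u$, up to Weyl invariant positive factors. So only those $u$ contribute which $\dot w$ fixes on the whole lattice. The dual group has simply connected derived group, hence $\dot w\in W_u$ by Steinberg's theorem. Then $\gamma$ is a translation and acts by $u(x)$.
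\end{proof}

For $\GL(N)$, the hyperspecial restriction of all irreducible depth-zero representations was recently determined by Wang \cite{Wa}. For unipotent representations, the restrictions of standard modules are described by generalized Springer representations; see Reeder \cite{Re}, Waldspurger \cite{Wal}, and Ciubotaru, Mason-Brown and Okada \cite{CMO}. That the weights of a graded Hecke algebra module determine its composition factors is due to Evens and Mirkovi\'c \cite{EM} and Barbasch and Ciubotaru \cite{BC}.\footnote{See also Mackie \cite{Ma} on weights for affine Hecke algebras.} Their argument gives no formula. Our new step is the recursion of Proposition~\ref{p:rec} together with Proposition~\ref{p:van}. It uses no geometry and holds for arbitrary parameters.

\section{Preliminaries}\label{s:prel}

\subsection{The parahoric restriction functor}\label{s:morris}

The space $M=\Hom_\cQ(\sigma,\rho)$ is a finite-dimensional module over $H=\End_G(\text{c-}\Ind_\cQ^G\sigma)^{\mathrm{op}}$. Let $H_\cP\subseteq H$ be the subalgebra of elements supported on $\cP$. Since $\cP^+\subseteq\cQ^+$, the multiplicity of $\tau$ in $\res_\cP(\rho)$ equals that of the simple $H_\cP$-module $\Hom_\cQ(\sigma,\tau)$ in $M$.

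We use Morris' theorem \cite[Thm.\,7.12]{Mo}, see also \cite[Thm.\,5.3.6]{AFMO}. There are an affine Weyl group $W_a$ with parameters $q_s>1$, a group $\Omega_0$ acting on its Coxeter graph and preserving the parameters, and a cocycle $\mu$, such that
\[H\cong H(W_a,q)\rtimes\CC[\Omega_0,\mu],\qquad (T_s-q_s)(T_s+1)=0.\]
Each basis element $T_w$ is supported on the double coset $\cQ w\cQ$. The group $W_a\rtimes\Omega_0$ acts on the affine span of the facet of $\cQ$, and this facet lies in the alcove stabilized by $\Omega_0$. Hence $H_\cP$ is spanned by the $T_w$ with $w$ in a finite group $W_\cP$, the semidirect product of a standard parabolic subgroup of $W_a$ with a subgroup of $\Omega_0$.

To remove the cocycle, let $\Omega$ be the group of non-zero scalar multiples of the $T_\omega$, $\omega\in\Omega_0$, and put $\cW=W_a\rtimes\Omega$. We lift the elements of $W_\cP$ to $\cW$. The product $\chi_\tau(w^{-1})\Theta_\rho(w)$ will not depend on the lift.

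Replacing $q$ by $q^\epsilon$ for $0\le\epsilon\le1$ gives a continuous family of semisimple algebras $H_\cP(q^\epsilon)$. It carries $\Hom_\cQ(\sigma,\tau)$ to a projective representation of $W_\cP$, whose character is $\chi_\tau$ \cite{HL}. Multiplicities are constant in a continuous family of modules.

\subsection{Graded Hecke algebras}\label{s:graded}

Take $(V,\Sigma,\Delta,\gamma)$ as in Section~\ref{s:main} and assume that $\Sigma$ spans $V$. We drop the index $K=\Delta$. The graded Hecke algebra is $\HH=\CC[W]\otimes S(V_\CC)$ with
\begin{equation}\label{e:H}
s_\alpha\,y-s_\alpha(y)\,s_\alpha=\ip\alpha y\qquad(\alpha\in\Delta,\ y\in V).
\end{equation}
Its parameters are absorbed in the root lengths. The subalgebra $\HH_J=\CC[W_J]\otimes S(V_\CC)$ is the tensor product of the algebra of $(V_J,\Sigma_J)$ with the symmetric algebra of $V_J^\perp$. Put $\Ind_JN=\HH\otimes_{\HH_J}N$, and let $W^J$ be the set of shortest representatives of $W/W_J$.

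A \emph{twisted module} is a finite-dimensional $\HH$-module $M$ whose weights lie in $V$, together with an invertible operator $\gamma$ that induces the automorphism $\gamma$ of $\HH$. Let $M_\lambda$ be the generalized weight spaces and put
\[\Theta_M(g)=\tr(g\mid M)\quad(g\in W\gamma),\qquad m_\lambda(M)=\tr(\gamma\mid M_\lambda)\quad(\lambda\in V^\gamma).\]
For $\nu\in V_J^\perp$, the sum $M^{J,\nu}$ of the $M_\lambda$ with $\lambda\in\nu+V_J$ is an $\HH_J$-module.

Let $\cR$ be the complex span of the linear forms $h\mapsto\tr(h\gamma\mid M)$ on $\HH$. We write its elements as virtual modules; $\Theta_M$ and $m_\lambda(M)$ are linear on $\cR$. By Clifford theory the $\gamma$-stable simple $\HH$-modules form a basis. On each of them we fix an action of $\gamma$ of finite order. Let $\cR_\chi$ be the part with central character $W\chi$.

\begin{lemma}\label{l:ind}
If $M\in\cR$ and $m_\lambda(M)=0$ for all $\lambda$, then $M=0$.\footnote{For $\gamma=1$ this is the result of \cite{EM,BC}. We follow their use of the Langlands classification and the Iwahori--Matsumoto involution.}
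\end{lemma}
\begin{proof}
Use induction on $\dim V$ and suppose $0\neq M\in\cR_\chi$. For $\chi=0$ the principal series is simple by Kato's criterion \cite[\S2]{KR}. It is then the only simple module, and the natural action of $\gamma$ on it has trace $|W^\gamma|\ne0$.

Let $\chi\neq0$. Let $b$ be the maximum of $\ip\lambda v$ over dominant unit vectors $v$ and weights $\lambda$ of the simple modules $Y$ occurring in $M$. After applying the involution $y\mapsto-y$, $w\mapsto\det(w)w$ if necessary, $b>0$. Fix $v$ attaining the maximum and put $J=\Delta\cap v^\perp$.

Suppose $Y^{J,bv}\ne0$, and let $N$ be a simple $\HH_J$-submodule of it. Maximality implies that $bv-\lambda$ is a non-negative combination of $J$ for every weight $\lambda$ of $N$. So for $x\in W^J$ and every dominant unit vector $v'$,
\[\ip{x\lambda}{v'}\le b\ip{xv}{v'}\le b,\]
and equality throughout forces $v'=v$ and $x=1$. Since $Y$ is a quotient of $\Ind_JN$, we get $Y^{J,bv}=N$, and $Y$ is the unique simple quotient of $\Ind_JN$. Moreover $v$ is the only maximizing vector for $Y$, so $v$ and $N$ are $\gamma$-stable. Thus the non-zero $Y^{J,bv}$ are distinct $\gamma$-stable simple modules for $(V_J,\Sigma_J)$. There is at least one, since a weight attaining the maximum at $v$ lies in $bv+V_J$. Hence $M^{J,bv}$ contradicts the induction hypothesis.
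\end{proof}

Let $d(g)>0$ be the product of the non-zero eigenvalues of $1-g$. The elliptic pairing of functions on $\cE_K$ is $(f,f')=|W_K|^{-1}\sum_{g\in\cE_K}d(g)f(g)\overline{f'(g)}$.

\begin{lemma}\label{l:ell}
i) For $g\in\cE$ and $\alpha\in\Sigma$ we have $\ip{v_\alpha}\alpha>0$ and $V^{gs_\alpha}=\RR v_\alpha$.

ii) Let $h\in W\gamma$ with $V^h=\RR v$ and $|v|=1$. Then $g=hs_\alpha$ is elliptic if and only if $\ip\alpha v\ne0$, and in that case $d(g)\,v_\alpha=d(h)\ip\alpha v\,v$.

iii) The operator $C$ involves only values on $\cE$ and is self-adjoint.
\end{lemma}
\begin{proof}
From $(1-g^{-1})^{-1}+(1-g)^{-1}=1$ we get
\begin{equation}\label{e:cay}
\ip{v_y}{y'}+\ip y{v_{y'}}=\ip y{y'}.
\end{equation}
So $\ip{v_\alpha}\alpha=|\alpha|^2/2$ and $s_\alpha v_\alpha=v_\alpha-\alpha=g^{-1}v_\alpha$. As $V^{gs_\alpha}\cap\alpha^\perp=0$, this gives i).

The adjugate of $1-h$ is $d(h)$ times the projection to $\RR v$. Therefore $\det(1-hs_\alpha)=2d(h)\ip\alpha v^2/|\alpha|^2$. If this is non-zero, then $v_\alpha=|\alpha|^2v/(2\ip\alpha v)$ by i), and ii) follows. Substituting $h=gs_\alpha$, we obtain
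\[(Cf,f')=\frac1{2|W|}\sum_h\sum_{\alpha,\beta>0}d(h)\ip\alpha v\ip\beta v f(hs_\beta)\overline{f'(hs_\alpha)},\]
which shows iii).
\end{proof}

For $g\in W\gamma$ call $v\in V^g$ \emph{generic} if every root orthogonal to $v$ is orthogonal to $V^g$. Choose $x\in W$ such that $x^{-1}v$ is dominant, with stabilizer $W_J$. Then $\gamma x^{-1}v$ is dominant and conjugate to $x^{-1}v$, hence equal to it. It follows that $J$ is $\gamma$-stable, $x^{-1}gx\in\cE_J$ and $x^{-1}V^g=(V_J^\perp)^\gamma$. This does not require $\Sigma$ to span $V$. For $\nu\in V^g$ put
\[\Theta_M(g,v,\nu)=\tr\bigl(x^{-1}gx\mid M^{J,x^{-1}\nu}\bigr).\]
This depends only on the chamber of $v$ in $V^g$, and $\sum_\nu\Theta_M(g,v,\nu)=\Theta_M(g)$.

\subsection{Exponents}\label{s:exp}

We return to $M=\Hom_\cQ(\sigma,\rho)$. Let $A$ be the finite group of all automorphisms of the Coxeter graph of $W_a$ that preserve the parameters. Put $W^e=W_a\rtimes A$ and $H^e=H(W_a,q)\rtimes A$. Realize $W^e$ by isometries of the Euclidean space $V$ on which $W_a$ acts with bounded alcoves.

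Along a family of parallel walls the parameters alternate between two values $q_1\ge q_0$. Take as origin a special vertex of the base alcove whose walls all carry the larger value. Then $W_a=Q\rtimes W_0$ and $W^e=\Lambda\rtimes W_0^e$, with lattices $Q\subseteq\Lambda$ and $W_0^e=W_0\rtimes A_0$ for a subgroup $A_0\subseteq A$. Let $\theta_x\in H^e$, $x\in\Lambda$, be the Bernstein elements.

The reflections in one family of walls generate an infinite dihedral group. Let $\pm\beta\in Q$ generate its translations, and put
\[a_\beta=\sqrt{q_1q_0},\qquad b_\beta=\sqrt{q_1/q_0},\qquad c_\beta=\frac{\theta_\beta-a_\beta}{\theta_\beta-1}\cdot\frac{\theta_\beta+b_\beta}{\theta_\beta+1}.\]
The $\beta$ form a root system for $W_0$. For simple $\beta$ and $s=s_\beta$ define $\iota_s$ by
\begin{equation}\label{e:iota}
T_s=q_s+c_\beta(\iota_s-1).
\end{equation}
By Lusztig \cite[\S3, \S5]{Lu1}, the assignments $x\mapsto\theta_x$, $s\mapsto\iota_s$ and $\delta\mapsto\delta$ for $\delta\in A_0$ define an isomorphism $\iota$ from $\CC[W^e]$ to $H^e$, once the non-zero elements of $\CC[Q]^{W_0^e}$ are inverted on both sides.

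The \emph{exponents} of $\rho$ are the eigencharacters $t:Q\to\CC^\times$ of the $\theta_x$ on $M$. Write $t(x)=u(x)e^{\ip\lambda x}$ with $u$ unitary and $\lambda\in V$. Let $M_t$ be the generalized eigenspace and $M_u=\bigoplus_\lambda M_{ue^\lambda}$.\footnote{If $L$ is the Levi subgroup attached to $\cQ$, then $M\cong\Hom_{L\cap\cQ}(\sigma,\rho_N)$ for a parabolic subgroup $LN$, and the $\theta_x$ act through the Hecke algebra of $L$ \cite[Thm.\,7.9]{BK}; compare \cite{Oh}. This explains the terminology. The proofs use only the definitions given here.}

Put $k_\beta=\log a_\beta$ if $u(\beta)=1$, put $k_\beta=\log b_\beta$ if $u(\beta)=-1$, and put $k_\beta=0$ otherwise. Define
\[\Sigma_u=\{\alpha\mid\alpha^\vee=\beta/k_\beta,\ k_\beta\ne0\},\]
with $\alpha$ positive if $\beta$ is. For $x\in\Lambda$ the vector $x-s_\beta x$ is a multiple of $\beta$, and an even multiple if $q_0\neq q_1$. Hence
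\begin{equation}\label{e:fix}
u(x-s_\alpha x)=1\qquad(\alpha\in\Sigma_u,\ x\in\Lambda).
\end{equation}
So $\Sigma_u$ is a root system, and its Weyl group $W_u\subseteq W_0$ fixes $u$.

Form $\hat M=H^e\otimes_{H(W_a,q)}M=\bigoplus_{a\in A}aM$. For $\omega\in\Omega$ with image $\bar\omega\in A$, put $\omega^\natural(h\otimes m)=h\bar\omega^{-1}\otimes\omega m$. This action of $\Omega$ commutes with $H^e$, and $\bar\omega\omega^\natural$ restricts to $\omega$ on $M$. For $w\in\cW$ with images $w^e\in W^e$ and $\omega\in\Omega$, put $\iota(w)=\iota(w^e)\omega^\natural$.

Let $\mathcal O$ be the completion of $\CC[Q]$ at the $W_0^e$-orbits of the exponents; it acts on $\hat M$. We regard $x\in Q$ as the element of $\mathcal O$ which equals $\ip\lambda x+\log(\theta_x/t(x))$ at $t$, and extend linearly to $V$. Thus $\theta_x=u(x)e^x$ for $x\in Q$.

Suppose $\gamma\in\cW$ fixes $u$ and preserves $\Sigma_u^+$. Write $\dot\gamma$ as a reduced word times an element of $A_0$. None of its inversions belongs to $\Sigma_u$, so each $c_\beta$ that occurs is a unit on the space where $\iota_s$ is applied. Hence $\iota(\gamma)$ is an operator on $M_u$. If $\gamma t=t$, we define
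\[m(\gamma,t)=\tr\bigl(e^{-\gamma(0)}\iota(\gamma)\mid M_t\bigr),\]
where $\gamma(0)\in V$ is the translation part of $\gamma$.

\begin{lemma}\label{l:def}
The space $M$ carries a continuous family $M^{(\epsilon)}$, $0\le\epsilon\le1$, of modules over $H(W_a,q^\epsilon)\rtimes\Omega$ with $M^{(1)}=M$ and the following properties. In $M^{(0)}$ we have $wM_u=M_{wu}$. Each $\gamma$ as above acts on $M_u$ by $e^{-\gamma(0)}\iota(\gamma)$. The actions of $W_u$, $V$ and $\gamma$ make $M_u$ a twisted module for $(V,\Sigma_u,\dot\gamma)$.\footnote{This adapts Lusztig's reduction \cite{Lu1} and the scaling of Opdam \cite[\S5]{Op} and Solleveld \cite[\S4]{So} to Morris' algebras.}
\end{lemma}
\begin{proof}
Put $\theta_x^{(\epsilon)}=\theta_xe^{(\epsilon-1)x}$ for $x\in\Lambda$. For $\epsilon>0$ form $c_\beta^{(\epsilon)}$ from $\theta^{(\epsilon)}_\beta=u(\beta)e^{\epsilon\beta}$, $a_\beta^\epsilon$ and $b_\beta^\epsilon$. If $k_\beta\neq0$, one of its two factors is $(e^{\epsilon\beta}-e^{\epsilon k_\beta})/(e^{\epsilon\beta}-1)$. Every other factor is a unit tending to $1$ as $\epsilon\to0$. So with $c_\beta^{(0)}=1-k_\beta/\beta$, the quotient $c_\beta^{(\epsilon)}/c_\beta$ is a unit of $\mathcal O$ depending continuously on $\epsilon\in[0,1]$. Therefore
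\[T_s^{(\epsilon)}=q_s^\epsilon+c_\beta^{(\epsilon)}(\iota_s-1)=q_s^\epsilon+(c_\beta^{(\epsilon)}/c_\beta)(T_s-q_s)\]
lies in $\mathcal O\otimes_{\CC[Q]}H^e$ and acts on $\hat M$.

For $\epsilon>0$ the elements $\theta_x^{(\epsilon)}$, $T_s^{(\epsilon)}$ and $\delta\in A_0$ satisfy the relations of $H^e(q^\epsilon)$, by \eqref{e:iota} for $q^\epsilon$. By continuity this holds for $\epsilon=0$ too. This action respects the grading of $\hat M$ by $A$ and commutes with the $\omega^\natural$. So $H(W_a,q^\epsilon)$ and the operators $\bar\omega^{(\epsilon)}\omega^\natural$ preserve $M$. This defines $M^{(\epsilon)}$.

In $M^{(0)}$, an element $x\in Q$ acts on $M_u$ by $u(x)$. A simple reflection acts by $\iota_s$ wherever $k_\beta=0$. Hence every element of $W_0^e$ without inversions in $\Sigma_u$ acts on $M_u$ through $\iota$. This gives the formula for $\gamma$.

If $\alpha\in\Sigma_u$ belongs to a simple $\beta$, then $s_\alpha$ acts by $1+(1-1/\alpha^\vee)(\iota_s-1)$, which satisfies \eqref{e:H}. Any simple root of $\Sigma_u$ is moved to this position by an element of $W_0$ without inversions in $\Sigma_u$. Finally, $\gamma s_\alpha\gamma^{-1}$ acts on $M_u$ as $s_{\dot\gamma\alpha}$ by \eqref{e:fix}.
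\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We work in the setting of Section~\ref{s:graded}. Fix an orthonormal basis $e_i$ of $V$. The element $\Cas=\sum e_i^2$ is central in $\HH$. Put $p_y=\frac12\sum_{\alpha>0}\ip\alpha ys_\alpha$ and $\wt y=y-p_y$. We use the standard identities \cite[\S2]{BCT}
\begin{equation}\label{e:drin}
w\wt yw^{-1}=\wt{wy},\qquad[\wt y,\wt{y'}]=-[p_y,p_{y'}],\qquad\Cas=\sum_i\wt{e_i}^2+\frac14\sum_{\alpha,\beta>0}\ip\alpha\beta s_\alpha s_\beta.
\end{equation}
The first holds for $w\in W$ and for $w=\gamma$.

\begin{proposition}\label{p:cas}
Let $B$ be a linear endomorphism of a twisted module and $f(g)=\tr(Bg)$. For $g\in\cE$,
\[\tr(Bg\Cas)=(Cf)(g)-\sum_i\tr\bigl([B,\wt{v_{e_i}}]\,g\,\wt{e_i}\bigr).\]
In particular, $C\Theta_M=|\chi|^2\Theta_M$ on $\cE$ for $M\in\cR_\chi$.\footnote{The case $B=1$ is a form, without spinors, of the Casimir identity for the Dirac index \cite{BCT,COT}.}
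\end{proposition}
\begin{proof}
Put $S(y,y')=\tr(Bg\wt y\wt{y'})$. Then $S(g^{-1}y,y')=\tr(B\wt yg\wt{y'})=S(y',y)+\tr([B,\wt y]g\wt{y'})$. By \eqref{e:drin} this means
\[S((1-g^{-1})y,y')=-\tr(Bg[p_y,p_{y'}])-\tr([B,\wt y]g\wt{y'}).\]
Take $y=v_{e_i}$ and $y'=e_i$, and sum over $i$. The first term on the right contributes
\[\frac14\sum_{\alpha,\beta>0}\bigl(\ip{v_\alpha}\beta-\ip\alpha{v_\beta}\bigr)f(gs_\alpha s_\beta).\]
Now apply the formula for $\Cas$ in \eqref{e:drin} and then \eqref{e:cay}. For the last claim take $B=1$ on a simple module.
\end{proof}

Let $o(\pm1)=1$, $o(0)=-2$ and $o(a)=0$ for all other $a\in\RR$. For $x\in W$ put
\[o_x(\lambda)=\sum_{\alpha>0,\ x\alpha<0}o(\ip\lambda{\alpha^\vee}).\]
For the longest element $w_0$ we have $o_{w_0}=\kappa$. The next proposition computes a Jantzen sum in two ways.

\begin{proposition}\label{p:jan}
Let $J\subsetneq\Delta$ be $\gamma$-stable, and let $N$ be a twisted $\HH_J$-module that is simple over $\HH_J$. There is an element $\Jan_JN\in\cR$ with the following properties.

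i) For $\lambda\in V^\gamma$ we have $m_\lambda(\Jan_JN)=\sum_{x\in(W^J)^\gamma}o_x(x^{-1}\lambda)\,m_{x^{-1}\lambda}(N)$.

ii) Let $\chi$ be a weight of $N$. If $J\lessdot\Delta$ and $\nu=\ip\chi{\varpi_J}\neq0$, then $\Theta_{\Jan_JN}=-(2\nu)^{-1}\pr_\chi U_J\Theta_N$ on $\cE$. In all other cases $\Theta_{\Jan_JN}$ vanishes on $\cE$.
\end{proposition}
\begin{proof}
We may assume that $\gamma$ has finite order on $N$. Choose a $\gamma$-fixed dominant unit vector $\varpi$ with stabilizer $W_J$, and put $\nu=\ip\chi\varpi$. Extend scalars to $\CC((z))$ and let $N_z$ be the twist of $N$ by $z\varpi$. Put
\[I=\HH\otimes_{\HH_J}N_z,\qquad I'=\Hom_{\HH_J}(\HH,N_z).\]
As modules for $W$ and $\gamma$, both equal $\bigoplus_{x\in W^J}xN((z))$; for $I'$ use $\phi\mapsto\sum_xx\phi(x^{-1})$. Let $1_x$ be the projection to the $x$-th summand.

The action of $V$ preserves the increasing filtration by the length of $x$ on $I$, and the decreasing one on $I'$. On the graded piece $xN((z))$ the weights are $x(\lambda+z\varpi)$, with $\lambda$ a weight of $N$. The vectors $x\varpi$ are distinct. So $I=\bigoplus I^x$ and $I'=\bigoplus I'^x$ as $S(V_\CC)$-modules, and $1_x$ identifies both $I^x$ and $I'^x$ with $xN((z))$.

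The projection $I\to I^1=N_z$ is $\HH_J$-linear, being a spectral projector of the central element $\varpi\in\HH_J$. By Frobenius reciprocity it defines an intertwining operator $\cA:I\to I'$ that commutes with $\gamma$. Its component $I^x\to I'^x$ is an operator $\cA_x$ on $N_z$. We claim that
\begin{equation}\label{e:Ax}
\cA_x=\prod_{\alpha>0,\ x\alpha<0}\bigl(1-(\alpha^\vee)^{-2}\bigr).
\end{equation}
This is clear for $x=1$. Let $x=s_\alpha x'$ with $\alpha$ simple and $x'$ shorter. The element $\eta=s_\alpha-1/\alpha^\vee$ is defined on the summands indexed by $x$ and $x'$, because $\ip{x\varpi}\alpha\neq0$. It satisfies $\eta y=s_\alpha(y)\eta$ and $\eta^2=1-(\alpha^\vee)^{-2}$. By the filtrations, both $\eta:I^{x'}\to I^x$ and $\eta:I'^x\to I'^{x'}$ induce the identity of $N((z))$. Hence $\eta\cA\eta=\eta^2\cA$ gives $\cA_x=(1-(x'^{-1}\alpha^\vee)^{-2})\cA_{x'}$. This proves \eqref{e:Ax}. In particular $\cA$ is invertible.

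For stable $\CC[[z]]$-lattices $L_1,L_2$ in one module, let $[L_1:L_2]=L_1/L_3-L_2/L_3$, where $L_3$ is any common stable sublattice. Let $L\subseteq I$ and $L'\subseteq I'$ be the lattices $\bigoplus xN[[z]]$, and define
\[\Jan_JN=[L':\cA L].\]

i) As a virtual module for $S(V_\CC)$ and $\gamma$, the index is additive along filtrations. So we may replace $L$ by the direct sum of the lattices in the $I^x$ corresponding to $xN[[z]]$, and likewise $L'$. The index then becomes a sum over $x$, to whose twisted traces only $\gamma$-fixed $x$ contribute. By \eqref{e:Ax}, the operator $\cA_x$ has a single eigenvalue on $N_\lambda((z))$, of order $o_x(\lambda)$ in $z$. Applying this to each eigenspace of $\gamma$ in $N_\lambda$ gives i).

ii) Put $B=\cA^{-1}\,d\cA/dz$ and $f(g)=\tr(Bg)$. On each eigenspace of $g$ the index has dimension equal to the order of $\det\cA$. Therefore $\Theta_{\Jan_JN}(g)=\operatorname{Res}_{z=0}f(g)$.

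For $y\in V$ let $D_y$ act on $xN((z))$ by the element $\wt{x^{-1}y}$ formed in $\HH_J$. Its $z$-derivative is $Z_y=\sum_x\ip y{x\varpi}1_x$. Put
\[E_y=\frac12\sum_x\ \sum_{\ip\alpha{x\varpi}>0}\ip\alpha y\,s_\alpha1_x.\]
Then $\wt y$ acts by $D_y-E_y$ on $I$ and by $D_y+E_y$ on $I'$. By $W$-equivariance it suffices to check $\wt y\,1_1$ on $I$ and $1_1\wt y$ on $I'$, and both follow from the definition of $\wt y$.

Differentiating $\cA(D_y-E_y)=(D_y+E_y)\cA$ gives $[B,\wt y]=\cA^{-1}Z_y\cA-Z_y$ on $I$. Hence
\[\tr([B,\wt y]g\wt{y'})=2\tr(Z_ygE_{y'}).\]
The element $\Cas$ acts on $I$ by $|\chi+z\varpi|^2$. The computation of Proposition~\ref{p:cas}, over $\CC((z))$, now yields
\[\bigl((|\chi|^2+2\nu z+z^2-C)f\bigr)(g)=-\sum_x\ \sum_{\ip\alpha{x\varpi}>0}\ip{v_\alpha}{x\varpi}\tr(1_xgs_\alpha1_x).\]
A term on the right vanishes unless $gs_\alpha$ fixes $x\varpi$. In that case $x^{-1}gs_\alpha x\in W_J\gamma$, and Lemma~\ref{l:ell} i) forces $J\lessdot\Delta$ and $x\varpi=v_\alpha/|v_\alpha|$. So the right side is $-(U_J\Theta_N)(g)$ if $J\lessdot\Delta$, and zero otherwise.

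Decompose into eigenspaces of $C$. Only the eigenvalue $|\chi|^2$ can give a pole at $z=0$. The residue of $1/(2\nu z+z^2)$ is $1/(2\nu)$ for $\nu\neq0$, and zero for $\nu=0$.
\end{proof}

For $\gamma$-stable $J$ let $r(J)=\dim(V_J^\perp)^\gamma$ be the number of $\gamma$-orbits in $\Delta\setminus J$.

\begin{proposition}\label{p:rec}
For $M\in\cR_\chi$ we have on $\cE$
\[\kappa(\chi)\,\Theta_M=\sum_{J\lessdot\Delta}\ \sum_{\nu\neq0}\frac1{2\nu}\pr_\chi U_J\,\Theta_{M^{J,\nu\varpi_J}}.\]
\end{proposition}
\begin{proof}
Extend $\Jan_J$ linearly and put $\Jan_\Delta=0$. Consider\footnote{The alternating sum of the $\Ind_JM$ is Kato's duality \cite{Ka}.}
\[M'=\sum_{J=\gamma J}(-1)^{r(J)}\bigl(\Jan_JM-\kappa(\chi)\Ind_JM\bigr).\]
By Proposition~\ref{p:jan} i),
\[m_\lambda(M')=\sum_{x\in W^\gamma}\bigl(o_x(x^{-1}\lambda)-\kappa(\chi)\bigr)m_{x^{-1}\lambda}(M)\sum_{J=\gamma J,\ xJ>0}(-1)^{r(J)}.\]
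The inner sum vanishes unless $x=w_0$, and then the first factor vanishes on the weights of $M$. So $M'=0$ by Lemma~\ref{l:ind}. Characters of properly induced modules vanish on $\cE$. Evaluate $\Theta_{M'}$ there by Proposition~\ref{p:jan} ii).
\end{proof}

It remains to handle $\kappa(\chi)=0$. For $h\in W\gamma$ with $V^h=\RR v$ and $|v|=1$, and for $\nu\in\RR$, put
\[X_\nu M(h,v)=\Theta_M(h,v,\nu v)-\Theta_M(h,-v,\nu v).\]
This compares the Jacquet modules for two opposite maximal parabolics. For $J\lessdot\Delta$ let $X_{J,\nu}M$ be the function $X_\nu M(\,\cdot\,,\varpi_J)$ on $\cE_J$.

\begin{proposition}\label{p:norm}
i) Suppose all central characters occurring in $M\in\cR$ have the same length. If $\Theta_M$ vanishes on $\cE$, then $X_\nu M=0$ for all $\nu$.

ii) For $M\in\cR_\chi$ and $M'\in\cR_{\chi'}$ with $|\chi|=|\chi'|$, we have $X_{-\nu}M=-X_\nu M$ and
\[\kappa(\chi)\,(\Theta_M,\Theta_{M'})=\sum_{J\lessdot\Delta}\ \sum_{\nu>0}(X_{J,\nu}M,X_{J,\nu}M').\]
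\end{proposition}
\begin{proof}
Let $|\chi|$ be the common length. By Proposition~\ref{p:cas} for $\Sigma_J$, the function $X_{J,\nu}M$ lies in the eigenspace of $C_J$ for $|\chi|^2-\nu^2$. For its second term, conjugate $-\varpi_J$ to a dominant vector by an element that keeps $J$ positive. Since $\sum_\nu X_\nu M=\Theta_M-\Theta_M=0$, it follows that $X_{-\nu}M=-X_\nu M$.

For dominant $v$ we compute $\tr(hv\mid M)$ from $v=\wt v+p_v$ and get
\[\sum_\nu\nu\,\Theta_M(h,v,\nu v)=\tr(h\wt v\mid M)+\frac12\sum_{\ip\alpha v>0}\ip\alpha v\Theta_M(hs_\alpha).\]
Both sides are invariant under conjugation, so this holds for all pairs $(h,v)$. Adding the identities for $v$ and $-v$ gives
\begin{equation}\label{e:wall}
2\sum_{\nu>0}\nu\,X_\nu M(h,v)=\sum_{\ip\alpha v>0}\ip\alpha v\,\Theta_M(hs_\alpha).
\end{equation}
The elements $hs_\alpha$ are elliptic, and the terms on the left lie in distinct eigenspaces. This proves i).

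For ii), pair Proposition~\ref{p:rec} with $\Theta_{M'}=\pr_\chi\Theta_{M'}$. Substitute $h=gs_\alpha$ and $v=v_\alpha/|v_\alpha|$. By Lemma~\ref{l:ell} we have $d(g)|v_\alpha|=d(h)\ip\alpha v$. With \eqref{e:wall} for $M'$ we obtain
\[\kappa(\chi)(\Theta_M,\Theta_{M'})=\frac1{|W|}\sum_{(h,v)}d(h)\sum_{\nu\ne0}\frac{\Theta_M(h,v,\nu v)}{\nu}\ \sum_{\nu'>0}\nu'\,\overline{X_{\nu'}M'(h,v)}.\]
The last sum is even in $v$. Averaging over $\pm v$ replaces the sum over $\nu$ by $\sum_{\nu>0}\nu^{-1}X_\nu M(h,v)$. Now conjugate $v$ to some $\varpi_J$ and use the orthogonality of the eigenspaces of $C_J$.
\end{proof}

\begin{proposition}\label{p:van}
If $V\neq0$ and $\kappa(\chi)\le0$, then $\cR_\chi$ is spanned by properly induced modules. In particular, $\Theta_M$ vanishes on $\cE$ for all $M\in\cR_\chi$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:norm} ii) with $M'=M$, all $X_\nu$ vanish on $\cR_\chi$. Fix $M\in\cR_\chi$. We show by induction on $r$ that, after subtracting a combination of properly induced modules in $\cR_\chi$,
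\begin{equation}\label{e:step}
\Theta_M(g,v,\nu)=0\qquad\text{whenever}\quad1\le\dim V^g\le r.
\end{equation}
For $r=\dim V^\gamma$ and $g=\gamma$ this says that all $m_\nu(M)$ vanish, and Lemma~\ref{l:ind} finishes the proof.

Assume \eqref{e:step} for $r-1$, and let $\dim V^g=r$. We claim that $\Theta_M(g,v,\nu)$ does not depend on $v$. For $r=1$ this is $X_\nu M=0$. For $r\geq2$ it suffices to cross one wall of $V^g$ at a generic point $v_0$ of that wall. We may take $v_0$ dominant, with stabilizer $W_K$. Then $g\in W_K\gamma$, the wall spans $(V_K^\perp)^\gamma$, and $g$ fixes exactly a line in $V_K$. Let $\nu_0$ be the projection of $\nu$ to $V_K^\perp$. The jump across the wall is a value of some $X_{\nu'}M^{K,\nu_0}$, formed for $(V_K,\Sigma_K)$. The character of $M^{K,\nu_0}$ on $\cE_K$ is $\Theta_M(\,\cdot\,,v_0,\nu_0)$, which is zero by assumption. All its central characters have squared length $|\chi|^2-|\nu_0|^2$. So the jump vanishes by Proposition~\ref{p:norm} i).

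Let $r(J)=r$. By the geometric lemma, $\Theta_{\Ind_JM}(g,v,\nu)$ is a sum over the cosets $xW_J$ with $x^{-1}gx\in W_J\gamma$. For such a coset, $V^g\supseteq x(V_J^\perp)^\gamma$. So there are none if $\dim V^g<r$. If $\dim V^g=r$, they correspond to the chambers of $V^g$ lying in facets of type $J$, and the chamber of $v'$ contributes $\Theta_M(g,v',\nu)$.

Let $n_J$ be the number of chambers of $(V_J^\perp)^\gamma$. By the claim,
\[M-\sum_{r(J)=r}n_J^{-1}\Ind_JM\]
satisfies \eqref{e:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every $M\in\cR_\chi$ satisfies
\[\Theta_M=\sum_\lambda m_\lambda(M)\,\Phi^\Delta_\lambda\qquad\text{on }\cE.\]
This is trivial for $\Delta=\emptyset$. Otherwise it follows from Proposition~\ref{p:van} if $\kappa(\chi)\le0$, and from Proposition~\ref{p:rec} and induction on $|\Delta|$ if $\kappa(\chi)>0$.

Now let $\Sigma$ not necessarily span $V$. Conjugate $g\in W\gamma$ into $\cE_K$ and restrict to the algebra of $(V_K,\Sigma_K)$. This gives
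\begin{equation}\label{e:char}
\Theta_M(g)=\sum_{\lambda\in V^\gamma}m_\lambda(M)\,\Phi_\lambda(g)
\end{equation}
for every twisted module.

Finally let $M=\Hom_\cQ(\sigma,\rho)$. By Section~\ref{s:morris} and Lemma~\ref{l:def}, the multiplicity of $\tau$ in $\res_\cP(\rho)$ is that of $\chi_\tau$ in $M^{(0)}$. The trace of $w$ on $M^{(0)}$ is the sum of its traces on the $M_u$ with $wu=u$. Each such $M_u$ is a twisted module for $\gamma=\gamma(w,u)$, with $m_\lambda(M_u)=m(\gamma,ue^\lambda)$. By \eqref{e:char} the trace of $w$ is $\Theta_\rho(w)$.
\end{proof}

\section{Tables}\label{s:tables}

For $\GSp(2n,F)$ the relative Weyl groups act by signed permutations, and the $R$-groups consist of sign changes \cite{Go}. We therefore work out the root systems of types $A$, $B$ and $D$.

For $c\ge0$ let $\HH_n(c)$ be the algebra generated by $W(B_n)$ and commuting elements $e_1,\dots,e_n$, with the relations \eqref{e:H} for $\alpha_i=e_{i+1}-e_i$ and $\alpha_0=2ce_1$. Here $s_0$ is the sign change of $e_1$. For $c=0$ this is the algebra of type $D_n$, extended by $\gamma=s_0$. All modules below have real weights.

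For a segment $\xi=\{x,x+1,\dots,y\}$ of length $j$ and $\lambda\in\RR^j$, put $\varepsilon_\xi(\lambda)=(-1)^k$ if $\lambda$ is an arrangement of $\xi$ with
\[\lambda_1>\dots>\lambda_{k+1}<\dots<\lambda_j,\]
and $\varepsilon_\xi(\lambda)=0$ otherwise. For an $\HH_n(c)$-module $M$ let $M[\lambda]$ be the generalized $\lambda$-eigenspace of $(e_{n-j+1},\dots,e_n)$. Define the virtual $\HH_{n-j}(c)$-module
\[D_\xi M=\sum_\lambda\varepsilon_\xi(\lambda)M[\lambda].\]

The elliptic elements of $W(B_n)$ are the products of negative cycles. On them write $\Theta_M=\sum_{\mu\vdash n}a_\mu(M)\chi^\mu$, where $\chi^\mu$ is inflated from the symmetric group. In particular $a_\emptyset=\dim$. Label the box in row $i$ and column $j$ of $\mu$ by $c+j-i$. We identify a removable rim hook with its segment $\xi$ of labels. Its height $\operatorname{ht}\xi$ is its number of rows minus one.

\begin{theorem}\label{t:hook}
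i) If $w\in W(B_{n-j})$ and $w'$ is a positive cycle on the last $j$ letters, then
\[\Theta_M(ww')=\sum_{|\xi|=j}\Theta_{D_\xi M}(w).\]

ii) Let $\mu\neq\emptyset$ and $(c,\mu)\ne(0,(1))$. The number $\kappa_\mu$ of rim hooks $\xi$ of $\mu$ with $\xi\neq-\xi$ is positive, and
\[a_\mu(M)=\frac1{\kappa_\mu}\sum_\xi(-1)^{\operatorname{ht}\xi}\,a_{\mu\setminus\xi}\bigl(D_\xi M-D_{-\xi}M\bigr),\]
summed over these rim hooks. In the excluded case, $a_{(1)}(M)$ is the trace of $s_0$, the generator of the $R$-group.
\end{theorem}
\begin{proof}
i) We must show that a $j$-cycle has trace $\sum_{\xi,\lambda}\varepsilon_\xi(\lambda)\dim N_\lambda$ on every module $N$ over the graded Hecke algebra of $\GL(j)$. Its Grothendieck group is spanned by properly induced modules and the one-dimensional modules that are trivial on $S_j$ \cite{Ze}. On the latter both sides are $1$. On the former both vanish: $\varepsilon_\xi$ lists the coefficients of the Lie monomial $[\dots[[x,x+1],x+2],\dots,y]$, and Lie elements are orthogonal to shuffles.

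ii) The Specht module $S^\mu$ is an $\HH_n(c)$-module on which $s_0=1$ and $e_i$ acts as $c$ plus the $i$-th Jucys--Murphy element. The $\chi^\mu$ are orthonormal for the elliptic pairing, so $a_\mu(M)=(\Theta_M,\Theta_{S^\mu})$. By the Murnaghan--Nakayama rule, $D_\xi S^\mu$ has character $(-1)^{\operatorname{ht}\xi}\chi^{\mu\setminus\xi}$ if $\xi$ is a rim hook of $\mu$, and zero otherwise.

Let $J$ have type $B_{n-j}\times A_{j-1}$, and let $\xi$ be the segment of length $j$ with mean $\nu/\sqrt j$. By the proof of i), $X_{J,\nu}M$ is the elliptic character of $D_\xi M-D_{-\xi}M$.

Let $M$ have central character $\chi$, of the same length as that of $S^\mu$. Proposition~\ref{p:norm} ii) gives
\begin{equation}\label{e:hook}
\kappa(\chi)\,a_\mu(M)=\sum_\xi(-1)^{\operatorname{ht}\xi}a_{\mu\setminus\xi}(D_\xi M-D_{-\xi}M).
\end{equation}
For $c=0$ one adds the identities for the two cosets of $W(D_n)$. The choice $M=S^\mu$ shows that $\kappa=\kappa_\mu$ at the central character of $S^\mu$.

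We have $\kappa_\mu>0$. For $n=1$ this is because $c\ne0$. For $n\ge2$ the partition has two corners, or rim hooks of lengths one and two, and in either case they cannot both be symmetric.

It remains to see that both sides of ii) vanish at every other central character. For the right side this follows by induction on $n$. For the left side it follows from Proposition~\ref{p:cas} if the lengths differ, and from \eqref{e:hook} and Proposition~\ref{p:van} otherwise.
\end{proof}

A module of type $D_n$ is covered as well. Inducing it to $\HH_n(0)$ doubles its character on elements with a negative cycle, and all other elements lie in parabolic subgroups of type $A$.

\textit{Table~\ref{tab:a}.} For Iwahori-spherical representations of $\GSp(2n,F)$ with $u=1$ on $Q$, Corollary~\ref{c:iw} leads to $\HH_n(1)$. We measure $\lambda$ in units of $\log q$, so the trivial representation has exponent $(1,\dots,n)$. The table lists the $a_\mu$ for $n\le3$. Together with Theorem~\ref{t:hook} i), they give all parahoric restrictions of these representations of $\GSp(4,F)$ and $\GSp(6,F)$ from their exponents. We write $[x,y]=D_\xi-D_{-\xi}$ for $\xi=\{x,\dots,y\}$, and $[x]=[x,x]$. Products are applied from the right and followed by $\dim$.

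\begin{table}[ht]
\centering
\caption{The functionals $a_\mu$ for $c=1$ and $n\le3$.\label{tab:a}}
\begin{tabular}{llll}
\toprule
$\mu$&$a_\mu$&$\mu$&$a_\mu$\\\midrule
$(1)$&$[1]$&$(3)$&$\frac16[1][2][3]+\frac16[1,2][3]+\frac13[1][2,3]+\frac13[1,3]$\\[2pt]
$(2)$&$\frac12[1][2]+\frac12[1,2]$&$(2,1)$&$-\frac12[0,1][2]-\frac12[0,2]$\\[2pt]
$(1,1)$&$-[0,1]$&$(1,1,1)$&$\frac12[0,1][1]+\frac12[1][0,1]$\\
\bottomrule
\end{tabular}
\end{table}

\textit{Table~\ref{tab:VI}.} We apply this to group VI of $\GSp(4,F)$, whose Jacquet modules are listed in \cite{RS}. The last two columns give the restrictions at the hyperspecial subgroup $\mathscr K$ and the paramodular subgroup $\mathscr J$ in the notation of \cite{Ro}. They agree with the entries found there by means of an endoscopic character identity.

\begin{table}[ht]
\centering\small
\caption{Group VI of $\GSp(4,F)$.\label{tab:VI}}
\begin{tabular}{llrrrrrll}
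\toprule
&&\multicolumn{5}{c}{$\Theta_\rho$ at}&&\\
type&exponents&$1$&$s_1$&$s_0$&$s_0s_1$&$-1$&$\res_{\mathscr K}(\rho)$&$\res_{\mathscr J}(\rho)$\\\midrule
VIa&$2\times(0,-1),\ (-1,0)$&$3$&$-1$&$-1$&$1$&$-1$&$\theta_1+\theta_5$&$[\St,\St]+[\St,\one]+[\one,\St]$\\
VIb&$(-1,0)$&$1$&$1$&$-1$&$-1$&$1$&$\theta_3$&$[\St,\St]$\\
VIc&$(1,0)$&$1$&$-1$&$1$&$-1$&$1$&$\theta_4$&$[\one,\one]$\\
VId&$2\times(0,1),\ (1,0)$&$3$&$1$&$1$&$1$&$-1$&$\theta_0+\theta_1$&$[\one,\one]+[\St,\one]+[\one,\St]$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
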